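\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\Dx}{\Delta x}
\newcommand{\Dt}{\Delta t}

\title{On the optimal rate of convergence for numerical schemes\\ for nonlocal Isaacs equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how accurately degenerate nonlocal Isaacs equations of order $\sigma\in(1,2)$ can be approximated on a grid. We show that the basic monotone difference-quadrature scheme converges at the rate $\Dt^{1/(2\sigma)}+\Dx^{1-\sigma/2}$, whether or not the jumps depend on $x$ and $t$. The main result is that a more accurate treatment of the small jumps cannot improve the exponent $1-\sigma/2$. We construct two equations whose jumps agree above a scale $\delta$ and have any prescribed number of equal moments below it, but whose solutions differ by $\delta^{1-\sigma/2+\epsilon}$. This holds in every dimension when $\sigma\le4/3$, and in all large enough dimensions for every $\sigma<2$. The resulting order barrier applies to diffusion-corrected schemes and to high order schemes, monotone or not. It has no counterpart for convex equations.
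\end{abstract}

\section{Introduction}

This paper concerns the numerical approximation of the nonlocal Isaacs equation
\begin{align}
&u_t+\inf_{\alpha\in\mathcal A}\sup_{\beta\in\mathcal B}\big\{-f^{\alpha,\beta}+c^{\alpha,\beta}u-b^{\alpha,\beta}\cdot\nabla u-\I^{\alpha,\beta}[u]\big\}=0\quad\text{in }Q_T=(0,T]\times\R^N,\label{eq}\\
&u(0,\cdot)=u_0\quad\text{in }\R^N,\label{ic}
\end{align}
where
\begin{equation}\label{I}
\I^{\alpha,\beta}[\phi](t,x)=\int_{\R^M\setminus\{0\}}\big(\phi(t,x+\eta^{\alpha,\beta}(t,x;z))-\phi(t,x)-\eta^{\alpha,\beta}(t,x;z)\cdot\nabla\phi(t,x)\big)\,\nu(dz).
\end{equation}
This is the dynamic programming equation of a zero-sum game in which two players control a jump process. The data are bounded and Lipschitz, and $\I^{\alpha,\beta}$ has order at most $\sigma\in(1,2)$. We assume neither convexity nor uniform ellipticity.

The first error estimates for \eqref{eq} are due to Biswas, Chowdhury and Jakobsen \cite{BCJ}. For a monotone difference-quadrature scheme they proved
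\begin{equation}\label{old}
\|U-u\|_{L^\infty}\le C\begin{cases}
\Dt^{\frac{2-\sigma}{2\sigma}}+\Dx^{\frac{2-\sigma}{2\sigma}}&\text{for }\eta=\eta(t,x;z),\\[2pt]
\Dt^{\frac1{2\sigma}}+\Dx^{\frac{2-\sigma}{2\sigma}}&\text{for }\eta=\eta(x;z),\\[2pt]
\Dt^{\frac1{2\sigma}}+\Dx^{\frac{2-\sigma}{2}}&\text{for }\eta=\eta(z).
\end{cases}
\end{equation}
This raises two questions. Are the three rates really different? And can a better scheme improve the spatial exponent, which tends to $0$ as $\sigma\to2$? In \cite{BCJ} the degeneration is attributed to the scheme, which discards the small jumps, and the bound obtained there for a diffusion-corrected scheme is presented as suboptimal.

We answer both questions. First, the same scheme satisfies
\begin{equation}\label{new}
\|U-u\|_{L^\infty}\le C\big(\Dt^{\frac1{2\sigma}}+\Dx^{1-\frac\sigma2}\big)
\end{equation}
in all three cases. Second, the exponent $1-\sigma/2$ is a property of the equation. For every $q\in\mathbb N$ and $\epsilon>0$ we construct two Isaacs equations that differ only in jumps smaller than $\delta$. These small jumps have the same moments up to order $q$, and yet the solutions satisfy
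\begin{equation}\label{low}
\|u-\tilde u\|_{L^\infty}\ge\delta^{1-\frac\sigma2+\epsilon}.
\end{equation}
The construction works in every dimension if $\sigma\le4/3$, and in dimensions $N\ge N_0(\sigma,\epsilon)$ otherwise. A method that sees the jumps below its mesh size only through moments gives the same output for both equations, so it is inaccurate for one of them.

Error estimates for monotone schemes go back to Crandall and Lions \cite{CL} for first order equations. For convex second order equations they were developed by Krylov \cite{Kr00} and by Barles and Jakobsen \cite{BJ}. For non-convex second order equations we refer to \cite{J} for one space dimension and to \cite{CS,Kr14,T} for uniformly elliptic problems. Convex nonlocal equations are treated in \cite{JKL,BJK,CJ}. There, as in the simulation of L\'evy processes \cite{AR}, it pays to replace the small jumps by a diffusion with the same covariance.

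Without convexity, the standard tool is to compare two equations by coupling their jumps \cite{JK,GMS}. This gives an error of the size of the standard deviation of the uncoupled jumps, which is $\delta^{1-\sigma/2}$, and it makes no use of moments. Estimate \eqref{low} says that the coupling bound is essentially attained.

The contributions of the paper are:
\begin{enumerate}
\item An order barrier for nonlocal Isaacs equations that covers schemes of any formal order, with or without monotonicity.
\item The estimate \eqref{new} for general coefficients. It shows that the differences in \eqref{old} come from the proof.
\item As a consequence, the optimal exponent $1-\sigma/2$ for these methods. It is optimal in each dimension for $\sigma\le4/3$, and among dimension-independent exponents for all $\sigma\in(1,2)$.
\end{enumerate}
For $\sigma>4/3$ and a fixed dimension we prove that the exponent is at most $1/3$, but we do not determine it.

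The proof of \eqref{new} keeps the compensator and the jumps together, as is done for continuous dependence estimates in \cite{JK}. For \eqref{low} we first construct functions and then read off an Isaacs operator from them, in the spirit of Nadirashvili and Vl\u{a}du\c{t} \cite{NV}. The main new ingredient is the multiscale alignment in Lemma \ref{align}.

Section \ref{s2} contains the assumptions. The scheme and the main results are stated in Section \ref{s3} and proved in Section \ref{s4}. In Section \ref{s5} we extend the barrier to monotone schemes that may use much more information about the small jumps than their moments.

\section{Preliminaries}\label{s2}

We write $\|\cdot\|_0$ for the supremum norm, $\|\cdot\|_1$ for the sum of $\|\cdot\|_0$ and the Lipschitz constant, and $e_1,\dots,e_N$ for the standard basis of $\R^N$. The indices $\alpha,\beta$ are often omitted. We use the assumptions of \cite{BCJ}, with fixed $\sigma\in(1,2)$ and $K\ge1$.
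\begin{enumerate}
\item[(A.1)] $\mathcal A$ and $\mathcal B$ are separable metric spaces, $c\ge0$, and $f,c,b,\eta$ are continuous in all their arguments.
\item[(A.2)] $\|u_0\|_1+\|f^{\alpha,\beta}\|_1+\|c^{\alpha,\beta}\|_1+\|b^{\alpha,\beta}\|_1\le K$.
\item[(A.3)] $|\eta(t,x;z)|\le\rho(z)$ and $|\eta(t,x;z)-\eta(s,y;z)|\le\rho(z)(|x-y|+|t-s|)$, where $\rho(z)\le K|z|$ for $|z|<1$ and $\rho(z)\ge1$ for $|z|\ge1$.
\item[(A.4)] $\nu$ is a nonnegative Radon measure with $\int_{|z|\ge1}\rho^2\,d\nu\le K$. On $\{|z|<1\}$ it has a density bounded by $K|z|^{-M-\sigma}$.
\end{enumerate}
It follows that, for $0<r\le1$,
\begin{equation}\label{mom}
\int\rho^2d\nu\le C,\quad\int_{|z|\le r}\rho^2d\nu\le Cr^{2-\sigma},\quad\int_{|z|>r}\rho\,d\nu\le Cr^{1-\sigma},\quad\nu(|z|>r)\le Cr^{-\sigma}.
\end{equation}

For $r\in(0,1)$, let $\I_r[\phi]$ be the integral \eqref{I} restricted to $|z|\le r$, and let
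\[
\I^r[u,p](t,x)=\int_{|z|>r}\big(u(t,x+\eta)-u(t,x)-\eta\cdot p\big)\,\nu(dz).
\]

\begin{defi}
A bounded continuous function $u$ is a viscosity supersolution of \eqref{eq} if, for all $r\in(0,1)$ and $\phi\in C^2$,
\[
\phi_t+\inf_\alpha\sup_\beta\big\{-f+cu-b\cdot\nabla\phi-\I_r[\phi]-\I^r[u,\nabla\phi]\big\}\ge0
\]
at every global minimum point of $u-\phi$ in $Q_T$. Subsolutions are defined with maximum points and the opposite inequality. A solution is both a subsolution and a supersolution.
\end{defi}

\begin{thm}[\cite{JK}, {\cite[Theorem 2.1]{BCJ}}]\label{wp}
Assume (A.1)--(A.4). Then the comparison principle holds, and \eqref{eq}--\eqref{ic} has a unique bounded viscosity solution $u$. It satisfies
\[
\|u\|_0\le C,\qquad|u(t,x)-u(s,y)|\le C\big(|x-y|+|t-s|^{1/\sigma}\big),
\]
where $C$ depends only on $K,T,\sigma,M,N$.
\end{thm}

\section{The main results: Matching upper and lower error bounds}\label{s3}

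We first recall the scheme of \cite{BCJ}. Let $0<\Dx\le\delta<1$, let $\Dt\le1$ divide $T$, and put $t_n=n\Dt$. The jumps with $|z|\le\delta$ are discarded. The compensator of the others is moved into the drift:
\[
b_\delta=\int_{|z|>\delta}\eta\,\nu(dz),\qquad\tilde b=b-b_\delta.
\]
Let $\mathfrak i$ denote multilinear interpolation on $\Dx\Z^N$. At grid points $x$ define
\begin{align*}
\mathcal D^n\phi(x)&=\sum_{i=1}^N\Big(\tilde b_i^+(t_n,x)\frac{\phi(x+\Dx e_i)-\phi(x)}{\Dx}+\tilde b_i^-(t_n,x)\frac{\phi(x-\Dx e_i)-\phi(x)}{\Dx}\Big),\\
\mathcal J^n\phi(x)&=\int_{|z|>\delta}\big(\mathfrak i\phi(x+\eta(t_n,x;z))-\phi(x)\big)\,\nu(dz).
\end{align*}
For $\theta,\vartheta\in[0,1]$, the scheme is $U^0=u_0$ and
\begin{multline}\label{scheme}
\frac{U^n-U^{n-1}}{\Dt}+\inf_\alpha\sup_\beta\Big\{-f(t_{n-1},x)+c(t_n,x)U^{n-1}-\theta\mathcal D^nU^n-(1-\theta)\mathcal D^{n-1}U^{n-1}\\
-\vartheta\mathcal J^nU^n-(1-\vartheta)\mathcal J^{n-1}U^{n-1}\Big\}=0.
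\end{multline}
By \eqref{mom} there is $K_0\ge1$, depending only on $K,\sigma,M,N$, such that the scheme is monotone under the CFL condition
\begin{equation}\label{cfl}
K_0(2-\theta-\vartheta)\,\delta^{1-\sigma}\frac{\Dt}{\Dx}+K\Dt\le1.
\end{equation}
It then obeys a comparison principle and has a unique bounded solution, with $|U|\le K(1+T)$; see \cite[Theorem 3.1]{BCJ}.

\begin{thm}[Upper bound]\label{upper}
Assume (A.1)--(A.4) and \eqref{cfl}. There is $C=C(K,T,\sigma,M,N)$ such that, at all grid points,
\[
|U^n(x)-u(t_n,x)|\le C\big(\Dt^{\frac1{2\sigma}}+\delta^{1-\frac\sigma2}\big).
\]
\end{thm}

The choice $\delta=\Dx$ gives \eqref{new}.

\begin{rem}
The exponent of $\Dt$ is optimal for the implicit scheme. Let $N=1$ and $f=c=b=0$, and let $\ell\ge8\delta$ be a multiple of $\Dx$ with $\ell\asymp\Dt^{1/(2\sigma)}$. Take a single jump $\eta=\ell$, carried by $z\in(\ell/2,\ell)$ with intensity $a\asymp\ell^{-\sigma}$, and take $u_0=\frac\ell{2\pi}\sin\frac{2\pi x}\ell$. Then $u=u_0(x-a\ell t)$ keeps its amplitude. Each step of the scheme multiplies the amplitude by at most $(1+c_0a^2\Dt^2)^{-1/2}$, where $c_0>0$ and $a^2\Dt\asymp1$. The error at time $T$ is therefore of order $\ell$.
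\end{rem}

To state the lower bound we need the following notion.

\begin{defi}\label{equiv}
Consider two problems \eqref{eq}--\eqref{ic} with the same $\mathcal A,\mathcal B,u_0,f,c,b,\nu$, and with jump functions $\eta^{\alpha,\beta}(z)$ and $\tilde\eta^{\alpha,\beta}(z)$. They are \emph{$(\delta,q)$-equivalent} if for each $(\alpha,\beta)$ one of the following holds:
\begin{enumerate}
\item[(i)] $\eta^{\alpha,\beta}=\tilde\eta^{\alpha,\beta}$;
\item[(ii)] both functions vanish for $|z|>\delta$ and take values in $[-\delta,\delta]e_1$, and their one-sided moments agree:
\[
\int\big((\eta^{\alpha,\beta}\cdot e_1)^\pm\big)^j\,d\nu=\int\big((\tilde\eta^{\alpha,\beta}\cdot e_1)^\pm\big)^j\,d\nu<\infty,\qquad j=1,\dots,q.
\]
\end{enumerate}
\end{defi}

\begin{thm}[Lower bound]\label{lower}
Let $\sigma\in(1,2)$, $\epsilon>0$, $q\in\mathbb N$ and $T>0$.

\smallskip\noindent(a) There is $N_0=N_0(\sigma,\epsilon)$, with $N_0=1$ if $\sigma\le4/3$, such that the following holds for $N\ge N_0$ and all sufficiently small $\delta$. There are two $(\delta,q)$-equivalent problems that satisfy (A.1)--(A.4) with $K=4$, $M=1$ and $b=c=0$, and whose solutions satisfy
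\[
|u(T,x)-\tilde u(T,x)|\ge\delta^{1-\frac\sigma2+\epsilon}
\]
for all $x$ in some ball of radius $N\delta$.

\smallskip\noindent(b) If $\sigma>4/3$, the same holds in every dimension with the exponent $\frac13+\epsilon$.
\end{thm}

A ball of radius $N\delta$ meets every Cartesian grid with $\Dx\le\delta$. The triangle inequality therefore gives the following.

\begin{cor}[Order barrier]\label{barrier}
Let $\sigma,\epsilon,q,T,N,\delta$ be as in Theorem \ref{lower}(a). Consider any method that produces an approximation of $u(T,\cdot)$ on $\Dx\Z^N$, $\Dx\le\delta$, and that gives the same output for $(\delta,q)$-equivalent problems. Then its error is at least $\frac12\delta^{1-\sigma/2+\epsilon}$ for some problem satisfying (A.1)--(A.4) with $K=4$.
\end{cor}

\begin{rem}
(a) The corollary applies, with any time discretization, to two families of methods. The first consists of those that discard the jumps with $|z|\le\delta$ or replace them by a local operator built from their moments of order at most $q$. It contains \eqref{scheme} and the diffusion corrections of \cite{JKL}, \cite[Section 5]{BCJ} and \cite{CJ}. The second consists of those that integrate, at each node of a Cartesian grid with $\Dx=\delta$, a piecewise polynomial interpolant of degree at most $q$. Monotonicity plays no role. Within these families, \eqref{scheme} with $\delta=\Dx$ already has the optimal spatial exponent.

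\smallskip\noindent(b) The two problems depend on $\delta$, but their structural constants do not. The lower bound thus concerns estimates that are uniform over the class (A.1)--(A.4), such as \eqref{old} and \eqref{new}.

\smallskip\noindent(c) Non-convexity is essential. Suppose that $b=c=0$ and that $\mathcal A$ or $\mathcal B$ is a single point. Mollify the solution of one of two $(\delta,q)$-equivalent problems at scale $r$. By Jensen's inequality and Taylor's formula, the result is a sub- or supersolution of the other problem up to an error $C(r+\delta^{q+1-\sigma}r^{-q})$. Exchanging the problems and optimizing in $r$ gives $|u-\tilde u|\le C\delta^{1-\sigma/(q+1)}$. For convex equations the exponent therefore tends to $1$ as $q\to\infty$.
\end{rem}

\section{Proof of the main results}\label{s4}

\subsection{Proof of Theorem \ref{upper}}

Put $E=\Dt^{1/(2\sigma)}+\delta^{1-\sigma/2}$ and
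\[
\mathcal K^n=\theta\mathcal D^n+(1-\theta)\mathcal D^{n-1}+\vartheta\mathcal J^n+(1-\vartheta)\mathcal J^{n-1}.
\]

\noindent\textbf{Step 1: The compensators cancel.} The total first order coefficient of $\mathcal K^n$ is
\[
B=\theta\tilde b(t_n,x)+(1-\theta)\tilde b(t_{n-1},x)+\vartheta b_\delta(t_n,x)+(1-\vartheta)b_\delta(t_{n-1},x).
\]
In this sum the $b_\delta$-terms add up to $(\vartheta-\theta)(b_\delta(t_n,x)-b_\delta(t_{n-1},x))$. We have $|\vartheta-\theta|\le2-\theta-\vartheta$, so \eqref{mom} and \eqref{cfl} give
\begin{equation}\label{B}
|B-b(t_n,x)|\le C(\Dt+\Dx).
\end{equation}

\noindent\textbf{Step 2: The initial layer.} Let $\phi$ be the mollification of $u_0$ at a scale $r\in[\delta,1]$, so that $\|D\phi\|_0\le K$ and $\|D^2\phi\|_0\le C/r$. The upwind and interpolation errors are at most $C(\Dx\,\delta^{1-\sigma}+\Dx^2\delta^{-\sigma})/r\le C\delta^{2-\sigma}/r$. Hence, by \eqref{mom} and \eqref{B},
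\[
|\mathcal K^n\phi|\le C+C\int\min(\rho^2/r,\rho)\,d\nu+C\delta^{2-\sigma}/r\le Cr^{1-\sigma}.
\]
So $\phi\pm C(r+r^{1-\sigma}t)$ are a supersolution and a subsolution of \eqref{scheme} for large $C$. Optimizing in $r$ gives
\begin{equation}\label{layer}
|U^n-u_0|\le C(\delta+t_n^{1/\sigma}).
\end{equation}

\noindent\textbf{Step 3: Doubling the variables.} Let $\tau=\Dt^{1-1/(2\sigma)}$, $0<\lambda\le1$ and $0<\kappa\le E$. Put $\hat u(s,y)=u(s,y)+\kappa\sqrt{1+|y|^2}$. The function
\[
U^n(x)-\hat u(s,y)-\frac{|x-y|^2}{2E}-\frac{(t_n-s)^2}{2\tau}-\lambda s
\]
attains its maximum $m$ over grid points $(t_n,x)$ and $(s,y)\in\overline{Q_T}$. From now on $(t_n,x,s,y)$ denotes a maximum point, and $p=(x-y)/E$. Varying $y$ and $s$ and using Theorem \ref{wp}, we get $|p|\le C$ and $(t_n-s)^2\le C\tau|t_n-s|^{1/\sigma}$. Thus
\begin{equation}\label{close}
|x-y|\le CE,\qquad|t_n-s|\le C\Dt^{1/2}.
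\end{equation}
If $n=0$ or $s=0$, then \eqref{layer}, \eqref{close} and Theorem \ref{wp} give $m\le CE$.

Suppose instead that $n\ge1$, $s>0$ and $m>0$. The supersolution inequality with $r=\delta$ gives
\begin{equation}\label{super}
\frac{t_n-s}\tau-\lambda+\inf_\alpha\sup_\beta\big\{-f+cu-b\cdot p-\I^\delta[\hat u,p]\big\}(s,y)\ge-C\Big(\kappa+\frac{\delta^{2-\sigma}}E\Big)\ge-CE.
\end{equation}
Define $w(x')=\inf_{y'}\{\hat u(s,y')+|x'-y'|^2/(2E)\}$ and
\[
W^k(x')=w(x')+\frac{(t_k-s)^2}{2\tau}+\lambda s+m.
\]
Then $U\le W$, with equality at $(t_n,x)$, and the infimum defining $w(x)$ is attained at $y$. By monotonicity of the scheme,
\begin{equation}\label{sub}
\frac{t_n-s}\tau-\frac{\Dt}{2\tau}+\inf_\alpha\sup_\beta\big\{-f(t_{n-1},x)+c(t_n,x)W^{n-1}(x)-\mathcal K^nw(x)\big\}\le0.
\end{equation}

Let $k\in\{n-1,n\}$. Taking $y'=y$ in the definition of $w$ gives
\[
\mathcal D^kw(x)\le\tilde b(t_k,x)\cdot p+C\Dx\,\delta^{1-\sigma}/E.
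\]
Next write $\eta'=\eta(t_k,x;z)$ and $\eta=\eta(s,y;z)$, and take $y'=y+\eta$. Interpolation increases $|\cdot-y'|^2$ by at most $N\Dx^2$, so
\[
\mathfrak iw(x+\eta')-w(x)\le\hat u(s,y+\eta)-\hat u(s,y)+p\cdot(\eta'-\eta)+\frac{|\eta'-\eta|^2+N\Dx^2}{2E}.
\]
Integrating, and using (A.3), \eqref{mom}, \eqref{close} and $\Dt\le E^2$, we find
\[
\mathcal J^kw(x)\le\I^\delta[\hat u,p](s,y)+b_\delta(t_k,x)\cdot p+CE.
\]
Together with \eqref{B} and \eqref{close}, these bounds give
\[
\mathcal K^nw(x)\le b(s,y)\cdot p+\I^\delta[\hat u,p](s,y)+CE.
\]
Finally, $W^{n-1}(x)\ge U^n(x)-C\Dt/\tau\ge u(s,y)-CE$, and $c\ge0$. Subtracting \eqref{sub} from \eqref{super} now gives $\lambda\le C_1E$, with $C_1$ independent of $\lambda$ and $\kappa$.

We may assume $2C_1E\le1$, since $U$ and $u$ are bounded. The choice $\lambda=2C_1E$ excludes the last case, so $m\le CE$. Letting $\kappa\to0$ gives $U-u\le CE$. The same argument applies to $-U$ and $-u$, because the order of $\inf$ and $\sup$ was not used. \qed

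\subsection{Two multiscale functions}\label{constr}

We describe the idea first. We shall compare a function $w$ near a point $x$ with a function $v$ near a point $y$. Unless the two graphs nearly touch after the shift $d=x-y$, some mean-zero jump measure detects this, and a player can profit from it. The task is to control the remaining pairs $(x,y)$.

To do so we tile space with cells on which $v$ and $w$ have a common affine part. The shift changes the height difference on a cell with slope $\gamma$ by $\gamma\cdot d$. After a quadratic correction of the heights, the cell in which contact occurs determines $d$ up to a smaller error. We repeat this on finer and finer scales. In the end $d$ is known so precisely that an oscillation of wavelength $2h$ is in phase for $w$ and $v$. Two measures with equal moments see this oscillation differently.

The letters $w,\tau,\lambda,m$ have new meanings from here on. Fix an integer $J\ge1$ and a smooth $2$-periodic function $\varrho$ on $\R$. Let $m$ be the smallest integer greater than $\sigma/(4-2\sigma)$, and fix $\omega$ with
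\[
\frac\sigma{2m}<\omega<2-\sigma.
\]
Note that $m=1$ if $\sigma<4/3$. Put $n_k=m^{J+1-k}$ for $1\le k\le J+1$, and let $N=n_1$. We identify $\R^{n_k}$ with the span of $e_1,\dots,e_{n_k}$, write $\Pi_k$ for the orthogonal projection onto it, and set $|x|_k=|\Pi_kx|$.

For small $h>0$ define
\begin{gather*}
L=\lfloor h^{-1/(J+1)}\rfloor,\qquad P=2\lceil L^\omega\rceil,\qquad\tau=h^{1-\sigma/2}L^{-1},\qquad\lambda=\tau L^{-5},\\
r_k=hL^{J+1-k},\qquad g_k=r_k^{\sigma/2},\qquad\tau_k=A^k\tau,\qquad G_k=\tau L^{-4}r_k^{\sigma-2}.
\end{gather*}
The constant $A\ge1$ is chosen in Lemma \ref{align}. Constants $C$ are independent of $h$ and $A$. The notation $o(\cdot)$ refers to $h\to0$ with $A$ fixed, and $h$ is always taken small. The definitions give
\begin{gather}
\tfrac1{2L}\le r_1\le\tfrac1L,\quad P=o(L^{2-\sigma}),\quad\tau_kg_k=o(r_k),\quad h^{1-\frac\sigma2+\frac6{J+1}}\le\lambda\le\tau_1g_1,\label{par1}\\
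\lambda r_k^\sigma=G_kr_k^2/L,\qquad P^2G_kr_k^2\le\tau g_{k+1}^2,\qquad\sum_{i<k}G_i\le2L^{\sigma-2}G_k.\label{par2}
\end{gather}

\paragraph{The function $v$.}
Let $k\le J$. The closed ball of radius $g_k$ in $\R^{n_{k+1}}$ contains a $g_{k+1}$-net with at most $(3L^{\sigma/2})^{n_{k+1}}$ points. This number is at most $P^{n_k}$, because $m\omega>\sigma/2$. So there is a map
\[
\gamma_k:r_k\Z^{n_k}\to\R^{n_{k+1}},\qquad|\gamma_k|\le g_k,
\]
which is $Pr_k$-periodic in each coordinate and whose range is $g_{k+1}$-dense in that ball.

Take $\zeta_k\in C_c^\infty((-\frac12,\frac12)^{n_k})$ with $0\le\zeta_k\le1$ and $\zeta_k=1$ on $[-\frac14,\frac14]^{n_k}$. For $y\in\R^N$, let $a$ be a point of $r_k\Z^{n_k}$ nearest to $\Pi_ky$, and put
\[
\Gamma_k(y)=\zeta_k\Big(\frac{\Pi_ky-a}{r_k}\Big)\gamma_k(a),\qquad V_k(y)=\Gamma_k(y)\cdot(y-a).
\]
These are smooth functions of $\Pi_ky$. On each \emph{core} $\{|y-a|_k\le r_k/4\}$ of level $k$, the function $\Gamma_k$ is constant and $V_k$ is affine. On the last level put $V_{J+1}(y)=hg_{J+1}\varrho(y_1/h)$. For $j=0,1,2$ we have
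\begin{equation}\label{der}
|D^j\Gamma_k|\le Cg_kr_k^{-j},\qquad|D^jV_k|\le Cg_kr_k^{1-j}.
\end{equation}
Define $S_k=\sum_{i\ge k}V_i$ and $v_{J+1}=V_{J+1}$, and then recursively
\begin{equation}\label{rec}
v_k(y)=V_k(y)+\frac{\tau_k}2|\Gamma_k(y)|^2+v_{k+1}\big(y+\tau_k\Gamma_k(y)\big).
\end{equation}
Finally let $v=v_1$. Both $S_k$ and $v_k$ are $Pr_k$-periodic in each coordinate.

\begin{lem}\label{vlem}
For all $x,y,z,d\in\R^N$ and $k\le J+1$:
\begin{enumerate}
\item[(a)] $|S_k(x)-v_k(x-d)|\le Cg_k|d|_k+\tau_kg_k^2$.
\item[(b)] $\|v\|_1=o(1)$ and $|v(y+z)-v(y)-\nabla v(y)\cdot z|\le o(1)|z|^\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $S_k$ depends only on $\Pi_kx$ and has Lipschitz constant at most $Cg_k$. So it suffices to show $|v_k-S_k|\le\tau_kg_k^2$. This is trivial for $k=J+1$. If it holds for $k+1$, then by \eqref{rec}
\[
|v_k-S_k|\le\tfrac12\tau_kg_k^2+\tau_{k+1}g_{k+1}^2+C\tau_kg_kg_{k+1}\le\tau_kg_k^2,
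\]
since $g_{k+1}=o(g_k)$.

(b) Let $Y_1(y)=y$ and $Y_{k+1}=Y_k+\tau_k\Gamma_k(Y_k)$. By \eqref{par1} and \eqref{der}, $|DY_k|\le C$ and $|D^2Y_k|\le C/r_k$. With $\Gamma_{J+1}=0$ we have
\[
v=\sum_k\big(V_k+\tfrac{\tau_k}2|\Gamma_k|^2\big)\circ Y_k.
\]
For $j=0,1,2$, the derivatives of order $j$ of the $k$-th term are bounded by $Cg_kr_k^{1-j}$. This gives the first claim. The Taylor remainder of the $k$-th term is at most
\[
Cg_k\min(|z|,|z|^2/r_k)\le Cr_k^{1-\sigma/2}|z|^\sigma,
\]
which gives the second.
\end{proof}

\paragraph{The function $w$.}
Let $\C\subset h\Z^N$ be the set of points
\[
x=\xi_1+\dots+\xi_{J+1},\qquad\xi_k\in r_k\Z^{n_k},\qquad|\xi_k|\le r_{k-1}/8\ \text{ for }k\ge2.
\]
We call the $\xi_k$ the \emph{digits} of $x$, and we put $a_k=\xi_1+\dots+\xi_k$. Since $|x-a_k|\le r_k/7$, the digits are unique, and $x$ lies in the core of level $k$ around $\Pi_ka_k$. In particular $\Gamma_k(x)=\gamma_k(\Pi_ka_k)$ depends only on the first $k$ digits. Define
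\[
w(x)=S_1(x)-\sum_{k=1}^JG_k|x-a_k|^2,\qquad x\in\C.
\]
The set $\C$ and the function $w$ are $Pr_1$-periodic in each coordinate.

\subsection{The alignment argument}

Given $x\in\C$ and $d\in\R^N$, define $d_1=d$ and $d_{k+1}=d_k-\tau_k\Gamma_k(x)$.

\begin{lem}[Alignment]\label{align}
There is $A$ such that the following holds for small $h$. Let $x\in\C$, $|d|\le\lambda$ and $\Psi=w-v(\cdot-d)$. Suppose that for some $p\in\R^N$
\begin{equation}\label{stab}
\Psi(x+z)-\Psi(x)\le p\cdot z+\lambda|z|^\sigma\qquad\text{whenever }x+z\in\C,\ |z|\le1.
\end{equation}
Then
\[
|d_k|_k\le\tau_kg_k\quad(1\le k\le J+1),\qquad|\xi_k|\le r_{k-1}/16\quad(2\le k\le J+1).
\]
\end{lem}

\begin{proof}
The claim for $k=1$ is contained in \eqref{par1}. Assume it for all indices up to $k$, where $k\le J$.

Consider points $x'=x+z\in\C$ whose first $k-1$ digits are those of $x$. Then $z\in\R^{n_k}$. We mark the quantities associated with $x'$ by a prime, and note that $d_i'=d_i$ for $i\le k$. Since $|d_i|_i=o(r_i)$, the points $x'$ and $x'-d_i$ lie in the same core of level $i$ for each $i\le k$. Applying \eqref{rec} $k$ times gives
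\begin{equation}\label{expand}
v(x'-d)=\sum_{i\le k}\Big(V_i(x')-\Gamma_i(x')\cdot d_i+\frac{\tau_i}2|\Gamma_i(x')|^2\Big)+v_{k+1}(x'-d'_{k+1}).
\end{equation}
For $i<k$ we have $\Gamma_i(x')=\Gamma_i(x)$. Since $\Gamma_k(x')\in\R^{n_{k+1}}$,
\[
\Gamma_k(x')\cdot d_k-\frac{\tau_k}2|\Gamma_k(x')|^2=\frac{|d_k|_{k+1}^2-|d'_{k+1}|_{k+1}^2}{2\tau_k}.
\]
Hence $\Psi(x')=\text{const}+Q(x')+\Theta(x')$, where $Q(x')=-\sum_{i<k}G_i|x'-a_i|^2$ is a quadratic polynomial and
\[
\Theta(x')=-\sum_{i=k}^JG_i|x'-a_i'|^2-\frac{|d'_{k+1}|_{k+1}^2}{2\tau_k}+S_{k+1}(x')-v_{k+1}(x'-d'_{k+1}).
\]
Put $\bar p=p-\nabla Q(x)$. By \eqref{stab} and \eqref{par2},
\begin{equation}\label{stab2}
\Theta(x+z)-\Theta(x)\le|\bar p|_k|z|+2L^{\sigma-2}G_k|z|^2+\lambda|z|^\sigma,
\end{equation}
and the same holds with $\bar p\cdot z$ in place of $|\bar p|_k|z|$.

We use three choices of $z$, all with $|z|\le CPr_k\le1$. Any change of the digit $\xi_k$ of size at most $CPr_k$ is allowed. Indeed, $\xi_1$ is unrestricted, and for $k\ge2$ we have $|\xi_k|\le r_{k-1}/16$ and $Pr_k=o(r_{k-1})$.

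\medskip\noindent\textbf{Step 1: The slope is small.} Add $z=\pm Pr_ke_j$, $j\le n_k$, to the digit $\xi_k$. By periodicity, $\Theta(x+z)=\Theta(x)$. Using both signs, and then \eqref{par1} and \eqref{par2}, we get
\begin{equation}\label{slope}
|\bar p|_k\le C\big(L^{\sigma-2}G_kPr_k+\lambda(Pr_k)^{\sigma-1}\big)\le CG_kr_k\big(PL^{\sigma-2}+P/L\big)=o(G_kr_k).
\end{equation}

\medskip\noindent\textbf{Step 2: The cell determines the shift.} We have $|d_k/\tau_k|_{k+1}\le g_k$. By the choice of $\gamma_k$, there is $\xi_k'$ within distance $CPr_k$ of $\xi_k$ for which
\[
|d'_{k+1}|_{k+1}=|d_k-\tau_k\Gamma_k(x')|_{k+1}\le\tau_kg_{k+1}.
\]
Let all later digits of $x'$ be zero, so that $x'=a_i'$ for $i\ge k$. Write $R=|d_{k+1}|_{k+1}$. By Lemma \ref{vlem}(a),
\[
\Theta(x')\ge-C\tau_{k+1}g_{k+1}^2,\qquad\Theta(x)\le-\frac{R^2}{2\tau_k}+Cg_{k+1}R+\tau_{k+1}g_{k+1}^2.
\]
By \eqref{slope} and \eqref{par2}, the right side of \eqref{stab2} is at most $CP^2G_kr_k^2\le C\tau g_{k+1}^2$. Therefore
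\[
\frac{R^2}{2\tau_k}\le Cg_{k+1}R+C\tau_{k+1}g_{k+1}^2,
\]
and so
\[
R\le C\sqrt{\tau_k\tau_{k+1}}\,g_{k+1}=CA^{-1/2}\tau_{k+1}g_{k+1}.
\]
The constant $C$ does not depend on $A$. We fix $A\ge C^2$ and obtain $|d_{k+1}|_{k+1}\le\tau_{k+1}g_{k+1}$.

\medskip\noindent\textbf{Step 3: The point is near the centre of its cell.} Now change only the digit $\xi_{k+1}$. Add a vector $z\in Pr_{k+1}\Z^{n_{k+1}}$ for which $|\xi_{k+1}+z|\le CPr_{k+1}$. Then $|z|\le r_k$, $d'_{k+1}=d_{k+1}$ and $|x'-a_k|=o(r_k)$. By the periodicity of $S_{k+1}$ and $v_{k+1}$,
\[
\Theta(x')-\Theta(x)=G_k\big(|x-a_k|^2-|x'-a_k|^2\big).
\]
By \eqref{slope} and \eqref{par2}, the right side of \eqref{stab2} is $o(G_kr_k^2)$. Thus $|x-a_k|=o(r_k)$, and
\[
|\xi_{k+1}|\le|x-a_k|+r_{k+1}\le r_k/16.
\]
This completes the induction.
\end{proof}

For a finite measure $\mu$ with bounded support and mean zero, write
\[
I^\mu\phi(x)=\int\big(\phi(x+z)-\phi(x)\big)\,\mu(dz).
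\]
Let $\mathcal M$ be the set of nonnegative measures on the finite set $\{z\in h\Z^N:0<|z|\le1\}$ that satisfy
\[
\int z\,d\mu=0,\qquad\int|z|^\sigma d\mu\le1.
\]
This is a compact polytope. Let $\mathcal M_0$ be its finite set of vertices, which contains the zero measure.

\begin{lem}\label{dich}
For every $x\in\C$ and $y\in\R^N$, at least one of the following holds.
\begin{enumerate}
\item[(i)] There is $\mu\in\mathcal M_0$, supported in $\C-x$, such that
\[
I^\mu w(x)-I^\mu v(y)+\min(|x-y|,1)\ge\lambda.
\]
\item[(ii)] For integers $|j|\le L/16$ we have $x+jhe_1\in\C$. Moreover, for such $j$ and for real $|t|\le L/16$,
\begin{align*}
w(x+jhe_1)&=\ell_1(j)-Gh^2j^2+h^{1+\sigma/2}\varrho(x_1/h+j),\\
v(y+the_1)&=\ell_2(t)+h^{1+\sigma/2}\varrho(x_1/h+t-t_0).
\end{align*}
Here $\ell_1,\ell_2$ are affine, $0\le G\le\tau h^{\sigma-2}$, and $t_0=o(1)$ uniformly in $x$ and $y$.
\end{enumerate}
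\end{lem}

\begin{proof}
Suppose that (i) fails, and let $d=x-y$. The zero measure shows that $|d|<\lambda$.

The measures in $\mathcal M$ that are supported in $\C-x$ form a face of $\mathcal M$. On this face the linear function $\mu\mapsto I^\mu w(x)-I^\mu v(y)=I^\mu\Psi(x)$ attains its maximum at a vertex, so the maximum is less than $\lambda$. By linear programming duality, there are multipliers $p\in\R^N$ and $\lambda'\in[0,\lambda]$ for the two constraints such that
\[
\Psi(x+z)-\Psi(x)\le p\cdot z+\lambda'|z|^\sigma\qquad\text{for }z\in\C-x,\ |z|\le1.
\]
So Lemma \ref{align} applies.

Since $|\xi_{J+1}|\le r_J/16$, the points $x+jhe_1$ lie in $\C$ and share their first $J$ digits with $x$. This gives the formula for $w$, with $G=\sum_{k\le J}G_k$.

Let $x'=x+the_1$. For $i\le J$, both $x'$ and $x'-d_i$ lie in the same core of level $i$ as $x$, because $\frac17+\frac1{16}<\frac14$. So \eqref{expand} holds with $k=J$ and $\Gamma_i(x')=\Gamma_i(x)$. This is the formula for $v$, with $t_0=d_{J+1}\cdot e_1/h$. Finally, $|t_0|\le\tau_{J+1}g_{J+1}/h=o(1)$.
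\end{proof}

\subsection{Proof of Theorem \ref{lower}}\label{pf}

We may assume $\epsilon<1/2$. Choose $J$ with $6/(J+1)\le\epsilon/2$, and work in dimension $N=m^J$. Higher dimensions follow by adding variables on which nothing depends. Put $h=\delta/(2q+4)$, and choose $\varrho$ with $\varrho(t+1)=-\varrho(t)$ and $\varrho=1$ on $[-\frac14,\frac14]$.

\medskip\noindent\textbf{Step 1: Two measures with equal moments.} Let
\[
\mu_\pm=a\sum_{\substack{0\le j\le q+1\\(-1)^j=\pm1}}\binom{q+1}j\big(\boldsymbol\delta_{(j+1)he_1}+\boldsymbol\delta_{-(j+1)he_1}\big),
\]
where $\boldsymbol\delta$ denotes a Dirac mass. The two measures have the same total mass, and we choose $a$ so that this mass is $\Lambda=(2^\sigma-1)\delta^{-\sigma}$. They are symmetric and supported in $[-\frac\delta2,\frac\delta2]e_1$. Their one-sided moments up to order $q$ agree, since a difference of order $q+1$ annihilates polynomials of degree $q$.

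The atoms of $\mu_+$ are odd multiples of $he_1$, and those of $\mu_-$ are even multiples. In case (ii) of Lemma \ref{dich} we have $s:=\varrho(x_1/h)\in\{1,-1\}$, and
\begin{align*}
I^{\mu_+}w(x)&=-2s\Lambda h^{1+\sigma/2}+O(\tau),&I^{\mu_-}w(x)&=O(\tau),\\
I^{\mu_+}v(y)&=-2s\Lambda h^{1+\sigma/2},&I^{\mu_-}v(y)&=0.
\end{align*}
Now $\Lambda h^{1+\sigma/2}=c_1L\tau$ with $c_1=c_1(q,\sigma)>0$. Hence
\begin{equation}\label{gain}
\max\big\{I^{\mu_+}w(x)-I^{\mu_-}v(y),\ I^{\mu_-}w(x)-I^{\mu_+}v(y)\big\}\ge\lambda.
\end{equation}

\noindent\textbf{Step 2: The two equations.} Let $\mathcal A=\R^N$ and $\mathcal B=\mathcal M_0\cup\{+,-\}$. For $\beta\in\mathcal M_0$ put $\mu^\beta=\tilde\mu^\beta=\beta$. For $\beta=\pm$ put $\mu^\beta=\mu_\pm$ and $\tilde\mu^\beta=\mu_\mp$. Define
\[
F^{y,\beta}(x)=\min(|x-y|,1)-I^{\tilde\mu^\beta}v(y),
\]
and consider
\begin{align}
u_t&=\inf_{y\in\mathcal A}\max_{\beta\in\mathcal B}\big\{I^{\mu^\beta}u+F^{y,\beta}\big\},&u(0,\cdot)&=v,\label{E1}\\
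\tilde u_t&=\inf_{y\in\mathcal A}\max_{\beta\in\mathcal B}\big\{I^{\tilde\mu^\beta}\tilde u+F^{y,\beta}\big\},&\tilde u(0,\cdot)&=v.\label{E2}
\end{align}
The functions $-u$ and $-\tilde u$ solve equations of the form \eqref{eq}, with $f=-F$, $b=c=0$ and $u_0=-v$. By Lemma \ref{vlem}(b), $\|v\|_1+\|F^{y,\beta}\|_1\le3$.

We next write the operators in the form \eqref{I}. Start from $\nu_0(dz)=\sigma z^{-1-\sigma}dz$ on $(0,1)$. For $\beta=\pm$, note that $\nu_0((\frac\delta2,\delta))=\Lambda$. Divide this interval into pieces whose masses are those of the atoms of $\mu^\beta$. Let $\eta^\beta$ be equal to the corresponding atom on each piece, and zero elsewhere. Define $\tilde\eta^\beta$ from $\tilde\mu^\beta$ in the same way.

For $\beta\in\mathcal M_0$, list the atoms $y_1,y_2,\dots$ by decreasing length, and let $T_i$ be the mass of the first $i$ of them. Put $z_0=1$ and $z_i=(1+T_i)^{-1/\sigma}$. Let $\eta^\beta=\tilde\eta^\beta=y_i$ on $(z_i,z_{i-1})$, and zero elsewhere. The interval $(z_i,z_{i-1})$ has $\nu_0$-mass $T_i-T_{i-1}$. Since $T_i|y_i|^\sigma\le1$ and $|y_i|\le1$, we have $|y_i|\le2z_i$. Thus $|\eta^\beta(z)|,|\tilde\eta^\beta(z)|\le2|z|$ for every $\beta$.

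It remains to make these functions continuous in $z$. Together they have finitely many break points. Between any two consecutive ones, choose a compact subinterval that carries half the $\nu_0$-mass. Let $\nu$ be twice the restriction of $\nu_0$ to these subintervals. Multiply all the jump functions by one continuous function with values in $[0,1]$ that equals $1$ on the support of $\nu$ and vanishes at the break points. The operators are unchanged. Now (A.1)--(A.4) hold with $K=4$ and $\rho(z)=2|z|$, and the two problems are $(\delta,q)$-equivalent.

\medskip\noindent\textbf{Step 3: The solutions separate.} All the jump measures are finite and have mean zero. So \eqref{E1} and \eqref{E2} are ordinary differential equations in $C_b(\R^N)$ with Lipschitz right sides, and their solutions are the viscosity solutions. They are $Pr_1$-periodic by uniqueness.

The choice $y=x$ shows that $v$ is a stationary supersolution of \eqref{E2}. Hence $\tilde u\le v$.

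By Lemma \ref{dich} and \eqref{gain}, for every $x\in\C$ and $y\in\R^N$ there is $\beta$ such that
\begin{equation}\label{key}
\mu^\beta\text{ is supported in }\C-x\qquad\text{and}\qquad I^{\mu^\beta}w(x)+F^{y,\beta}(x)\ge\lambda.
\end{equation}
Let $\mathsf m(t)=\min_{x\in\C}(u(t,x)-w(x))$. By periodicity, this is a minimum of finitely many $C^1$ functions of $t$. At a minimizing $x$ we have $I^\mu u(t,x)\ge I^\mu w(x)$ for every $\mu$ supported in $\C-x$. So \eqref{key} gives $u_t(t,x)\ge\lambda$, and therefore $\mathsf m(T)\ge\mathsf m(0)+\lambda T$. If $x^*$ is a minimizer at $t=0$, then
\begin{equation}\label{sep}
u(T,x^*)\ge v(x^*)+\lambda T\ge\tilde u(T,x^*)+\lambda T.
\end{equation}
By Theorem \ref{wp}, $u$ and $\tilde u$ are Lipschitz in $x$ uniformly in $\delta$. So on the ball of radius $N\delta$ about $x^*$, \eqref{par1} gives
\[
u(T,\cdot)-\tilde u(T,\cdot)\ge Th^{1-\frac\sigma2+\frac\epsilon2}-C\delta\ge\delta^{1-\frac\sigma2+\epsilon}
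\]
for small $\delta$.

This proves (a) with $N_0=m^J$, which equals $1$ when $\sigma<4/3$. A problem that satisfies (A.4) for some order $\sigma'<\sigma$ also satisfies it for $\sigma$. Applying the result with $\sigma'$ slightly below $4/3$ gives $N_0=1$ for $\sigma=4/3$, and also gives (b). \qed

\section{On the rates for general monotone schemes}\label{s5}

Corollary \ref{barrier} assumes that the small jumps enter the method through finitely many moments. For monotone schemes we can replace this assumption by exactness on the grid.

Let $h=\Dx$. Consider problems with $b=c=0$ whose nonlocal terms are $I^{\mu^{\alpha,\beta}}$, for finite mean-zero measures $\mu^{\alpha,\beta}$ of bounded support. Let $\mu\mapsto\mu_h$ be any rule that assigns to such a measure a finite nonnegative measure on $h\Z^N$. The rule need not be linear or continuous. It defines the monotone scheme
\begin{equation}\label{gen}
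U_t+\inf_\alpha\sup_\beta\big\{-f^{\alpha,\beta}-I^{\mu_h^{\alpha,\beta}}U\big\}=0\quad\text{on }h\Z^N,\qquad U(0,\cdot)=u_0.
\end{equation}
We assume the following, with a constant $K_1$ independent of $h$.
\begin{enumerate}
\item[(S.1)] If $\mu$ is supported in $h\Z^N$, then $\mu_h=\mu$.
\item[(S.2)] If $\mu$ is supported in $(-h,h)e_1$, then $\mu_h$ has mean zero, is supported in $[-K_1h,K_1h]e_1$, and satisfies $\int|z|^2d\mu_h\le K_1\int|z|^2d\mu$.
\end{enumerate}

\begin{thm}
Let $\sigma,\epsilon,T,N$ be as in Theorem \ref{lower}(a), and assume (S.1) and (S.2). For all sufficiently small $h$ there is a problem satisfying (A.1)--(A.4) with $K=4$ for which the error of \eqref{gen} at time $T$ is at least $h^{1-\sigma/2+\epsilon}$. The same holds for the implicit Euler discretization of \eqref{gen}, and for the explicit one whenever it is monotone.
\end{thm}

\begin{proof}
Use the construction of Section \ref{constr} with a $1$-periodic $\varrho$ that equals $0$ near $0$ and $-1$ near $\frac12$. Let
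\[
\mu^*=\tfrac12h^{-\sigma}\big(\boldsymbol\delta_{he_1/2}+\boldsymbol\delta_{-he_1/2}\big).
\]
Put $\mathcal B=\mathcal M_0\cup\{\mu^*\}$, $\tilde\mu^\beta=\beta$ and $\mu^\beta=\beta_h$. Since $\int|z|^\sigma d\mu^*\le1$, the measure $\mu^*$ can be written in the form \eqref{I} in the same way as the elements of $\mathcal M_0$. After the change of sign used in Section \ref{pf}, \eqref{E2} is an admissible problem, and \eqref{E1} restricted to $h\Z^N$ is its scheme \eqref{gen}.

In case (i) of Lemma \ref{dich}, \eqref{key} follows from (S.1). In case (ii), $\varrho$ vanishes at the integers, so (S.2) gives
\[
I^{\mu^*_h}w(x)-I^{\mu^*}v(y)\ge-K_1\tau+h^{1-\sigma/2}=(L-K_1)\tau\ge\lambda.
\]
So \eqref{key} holds in both cases, and \eqref{sep} follows as before at a grid point $x^*$.

For the implicit Euler scheme, evaluate the equation at a minimum point of $U^n-w$ over $\C$. For the monotone explicit scheme, compare $U^{n-1}$ on $\C$ with $w+\min_\C(U^{n-1}-w)$. In both cases \eqref{key} shows that $\min_\C(U^n-w)$ increases by at least $\lambda\Dt$ in each step, which again gives \eqref{sep}.
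\end{proof}

\begin{rem}
Two questions are left open. One is whether the loss $\epsilon$ can be removed. The other is the exact exponent in a fixed dimension $N$ when $\sigma>4/3$. Our results place this exponent between $1-\sigma/2$ and $1/3$, and show that it tends to $1-\sigma/2$ as $N\to\infty$.
\end{rem}

\end{document}
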